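\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{varprop}{Proposition}
\renewcommand{\thevarprop}{\Alph{varprop}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title[Square functions of non-commutative martingales]
{A short proof of the weak type inequality for square functions of
non-commutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Randrianantoanina proved that a martingale $x$ in a semi-finite von
Neumann algebra, bounded in both $L^1$ and $L^2$, is the sum of two
martingales $y$ and $z$ whose column and row square functions satisfy
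\[
\|S_C(y)\|_2+\|S_R(z)\|_2\le 2\|x\|_2
\]
and
\[
\|S_C(y)\|_{1,\infty}+\|S_R(z)\|_{1,\infty}\le K\|x\|_1 .
\]
We give a short self-contained proof, with $K=520$. The decomposition
is defined by a one-line recursion and estimated by a telescoping sum.
We use neither Cuculescu's projections nor Gundy's decomposition, and
we quote no weak type estimate.

The same computation gives, without interpolation, the order
$(p-1)^{-1}$ in the non-commutative Burkholder--Gundy inequality.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A martingale in a von Neumann algebra has two square functions, a
column one $S_C$ and a row one $S_R$. Pisier and Xu \cite{PX} showed
that for $1<p<2$ the Burkholder--Gundy inequalities remain true if the
martingale is first split into two martingales, one measured by $S_C$
and the other by $S_R$. At the endpoint $p=1$, the commutative model is
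the following theorem of Burkholder.

\begin{theorem}[\cite{Bu1}]
The square function of a scalar martingale $f$ satisfies
$\|S(f)\|_{1,\infty}\le C\sup_n\|f_n\|_1$, where $C$ is an absolute
constant.
\end{theorem}

Its non-commutative form is due to Randrianantoanina
\cite[Theorems~3.1 and~4.1]{R2}: every martingale $x$ bounded in
$L^1\cap L^2$ is a sum of two $L^2$-bounded martingales $y$ and $z$ with
\begin{equation}\label{intro}
\|S_C(y)\|_{1,\infty}+\|S_R(z)\|_{1,\infty}\le K\|x\|_1 .
\end{equation}
The full statement is Theorem~\ref{main} below. Our aim is to give a
simpler proof of it.

The difficulty in \eqref{intro} is that one decomposition must serve at
all heights $\lambda$. The proof in \cite{R2} runs Cuculescu's stopping
construction \cite{Cu} at every dyadic height, takes infima to obtain
nested projections, and truncates $dx_n$ triangularly along the nest
available at time $n-1$. It then needs estimates for the stopped
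process, a weak type theorem for $\ell^2$-sums of triangular
truncations, and a second construction when the trace is infinite.
Parcet and Randrianantoanina \cite[Theorem~3.2]{PR} gave a simpler proof
through a non-commutative Gundy decomposition. Jiao, Randrianantoanina,
Wu and Zhou \cite{JRWZ} found another Gundy decomposition and extended
the inequality to weakly differentially subordinate martingales. These
later proofs still rest on Cuculescu's projections and on the weak type
theory of triangular truncations.

We keep from \cite{R2} the idea of a predictable triangular truncation,
but we take the nest from the martingale that is being constructed. For
positive $x$, our decomposition is $x=y+y^*$, where
\[
dy_n=T_{w_{n-1}}(dx_n),\qquad
w_n^2=|y_n|^2+\sum_{k\le n}|dy_k|^2 ,
\]
and $T_w$ is the truncation along the dyadic spectral projections of
$w$. Spectral projections of one operator are already nested, so no
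infima are needed. Nor does anything have to be stopped. To bound the
increment of $\tau(\min(w_n^2,1))$, it is enough to work under the
projection $e=\chi_{[0,1]}(w_{n-1})$. The term $|y_{n-1}|^2$ forces
$ex_{n-1}e\le2$, and this lets us pay for the increment with the
decrease of $\tau((\one+x_n)^{1/2}-\one)$. Summing over $n$ gives the
inequality, for finite and infinite traces alike. We need one estimate
for a single truncation of a positive operator, and we prove it by a
telescoping sum of the same kind.

Several ideas here have earlier sources. Estimating a potential one step
at a time is Burkholder's method \cite{Bu2}. The splitting of a
compressed difference into an $L^2$ part and an $L^1$ part is in the
spirit of \cite{R2,PR}, although here it comes from expanding a square.
Row--column decompositions governed by their own square functions occur
in Cadilhac's work on Khintchine inequalities \cite{Ca}, where they
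arise from a global minimization. Letting the accumulated squares
determine the next step is familiar from adaptive gradient methods
\cite{DHS}. We have not seen the recursion above, or the resulting
proof, in the literature.

Sections~1 and~2 fix the notation and prove three elementary lemmas.
Section~3 states the theorem and treats positive martingales. Section~4
removes positivity by means of a $2\times2$ matrix. Section~5 contains
the application to the Burkholder--Gundy inequality.

\section{Non-commutative spaces and triangular truncations}

Let $\M$ be a von Neumann algebra with unit $\one$ and a normal faithful
semi-finite trace $\tau$. We write $L^p=L^p(\M,\tau)$ and
$|a|=(a^*a)^{1/2}$. Sums and products are taken in the $*$-algebra of
$\tau$-measurable operators, and expressions such as $\chi_B(A)$ and
$\min(A,1)$ refer to the functional calculus. We put
\[
\|a\|_{1,\infty}=\sup_{t>0}\,t\,\tau\big(\chi_{(t,\infty)}(|a|)\big).
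\]
Besides H\"older's inequality and the trace property, we use the
following standard facts from \cite{FK}. The operators $a^*a$ and $aa^*$
have the same distribution function. The distribution function of a
positive operator does not increase when the operator is compressed by
a projection or replaced by a smaller positive operator. The $L^p$-norms
are lower semicontinuous under convergence in measure (Fatou's lemma).

For positive $A\in L^1$, set
\[
\Phi(A)=\tau\big(\min(A,1)\big).
\]
Then $\tau(\chi_{(1,\infty)}(A))\le\Phi(A)\le\tau(A)$, and
$\Phi(a^*a)=\Phi(aa^*)$ for $a\in L^2$. We will use the tangent line
inequality for this concave functional in the following form.

\begin{lemma}\label{tangent}
Let $A,B\in L^1$ be positive and let $e=\chi_{[0,1]}(A)$. For every
projection $f\le e$ in $\M$,
\[
\Phi(B)-\Phi(A)\le\tau\big(f(B-A)\big)+\tau(e-f).
\]
In particular, $\Phi$ is increasing and
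$|\Phi(B)-\Phi(A)|\le\|B-A\|_1$.
\end{lemma}

\begin{proof}
Since $\min(B,1)$ is dominated by both $B$ and $\one$,
\begin{equation}\label{upper}
\Phi(B)\le\tau(fB)+\tau(\one-f).
\end{equation}
Subtract from this
$\Phi(A)=\tau(eA)+\tau(\one-e)\ge\tau(fA)+\tau(\one-e)$. The last two
assertions follow from the case $f=e$.
\end{proof}

Let $w\in L^2$ be positive. For $k\in\{-\infty\}\cup\Z$, define
\[
p_{-\infty}=\chi_{\{0\}}(w),\qquad
p_k=\chi_{(2^{k-1},2^k]}(w)\quad(k\in\Z),\qquad
r_k=\sum_{i<k}p_i .
\]
Every $h\in L^2$ is the orthogonal sum of its blocks $p_ihp_k$. The
\emph{triangular truncation}
\[
T_wh=\sum_k\big(r_k+\tfrac12p_k\big)hp_k
\]
keeps the blocks with $i<k$, halves those with $i=k$, and discards the
others. It is a contraction of $L^2$. Comparing blocks, we see that
\begin{gather}
T_wh+(T_wh)^*=h\quad\text{and}\quad
\|T_wh\|_2^2\le\tfrac12\|h\|_2^2\qquad\text{if }h=h^*,\label{real}\\
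(T_wh)e=T_w(ehe)\qquad\text{if }e=\chi_{[0,1]}(w).\label{local}
\end{gather}
Also, $T_{w/\lambda}=T_w$ whenever $\lambda\in2^{\Z}=\{2^j:j\in\Z\}$.

Up to the constant, the next lemma is the known weak type inequality for
one truncation; see \cite{R1} and \cite[Theorem~1.4]{DDPS}. We derive it
directly from Lemma~\ref{tangent}, by adding one column at a time.

\begin{lemma}\label{trunc}
If $h\in L^1\cap L^2$ is positive, then
$\Phi(|T_wh|^2)\le\frac94\tau(h)$.
\end{lemma}

\begin{proof}
As $q$ increases through the finite sums of the $p_k$, we have
$T_w(qhq)\to T_wh$ in $L^2$ and $\tau(qhq)\le\tau(h)$. By the continuity
of $\Phi$, we may therefore assume that $h$ is supported by finitely
many of the $p_k$. Relabel them $p_1,\dots,p_L$ in increasing order, and
put
\[
r_k=\sum_{1\le i<k}p_i,\qquad t_k=r_k+\tfrac12p_k,\qquad b_k=t_khp_k .
\]
Then $(T_wh)(T_wh)^*=\sum_kb_kb_k^*$. Consider the positive operators
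\[
A_k=r_khr_k+\sum_{i<k}b_ib_i^*+\sum_{i\ge k}p_ihp_i,
\qquad 1\le k\le L+1 .
\]
Fix $k\le L$. The first two terms are supported by $r_k$, so $p_k$
commutes with $A_k$, and hence with $f=\chi_{[0,1]}(A_k)$. Thus
$\tau(fr_khp_k)=\tau(fp_khr_k)=0$. Since
$A_{k+1}-A_k=r_khp_k+p_khr_k+b_kb_k^*$, Lemma~\ref{tangent} gives
\[
\Phi(A_{k+1})-\Phi(A_k)\le\|fb_k\|_2^2
\le\|ft_kh^{1/2}\|_\infty^2\,\tau(p_kh).
\]
The inequality $|u+\frac12v|^2\le\frac54(|u|^2+|v|^2)$, with
$u=h^{1/2}r_k$ and $v=h^{1/2}p_k$, shows that $t_kht_k\le\frac54A_k$.
Hence $\|ft_kh^{1/2}\|_\infty^2\le\frac54$. Summing over $k$, we obtain
\[
\Phi(|T_wh|^2)\le\Phi(A_{L+1})\le\Phi(A_1)+\tfrac54\tau(h)
\le\tfrac94\tau(h).\qedhere
\]
\end{proof}

\section{Conditional expectations and positive martingales}

Let $(\M_n)_{n\ge1}$ be an increasing sequence of von Neumann
subalgebras of $\M$ with trace preserving normal conditional
expectations $\E_n$. A \emph{martingale} is a sequence $x=(x_n)_{n\ge1}$
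in $L^1$ or in $L^2$ such that $\E_n(x_{n+1})=x_n$ for all $n$. We put
$x_0=0$, $dx_n=x_n-x_{n-1}$ and $\|x\|_p=\sup_n\|x_n\|_p$. The square
functions of an $L^2$-bounded martingale are
\[
S_{C,N}(x)=\Big(\sum_{n=1}^N|dx_n|^2\Big)^{1/2},\qquad
S_C(x)=\Big(\sum_{n=1}^\infty|dx_n|^2\Big)^{1/2},
\]
and $S_R(x)=S_C(x^*)$. The differences are orthogonal in $L^2$, so the
series converges in $L^1$ and $\|S_C(x)\|_2=\|S_R(x)\|_2=\|x\|_2$.

For a positive martingale $x$ in $L^1$, define
\begin{equation}\label{roots}
m_n=(\one+x_n)^{1/2},\qquad \delta_n=m_n-m_{n-1},\qquad
\varepsilon_n=\|\delta_nm_{n-1}^{-1/2}\|_2^2 .
\end{equation}
Expanding $m_n^2=(m_{n-1}+\delta_n)^2$ gives
\begin{equation}\label{square}
dx_n=m_{n-1}\delta_n+\delta_nm_{n-1}+\delta_n^2 .
\end{equation}
The following identity replaces all the estimates for stopped
martingales. It is an operator version of the usual computation with
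Hellinger distances.

\begin{lemma}\label{energy}
For every $N\ge1$,
\[
\sum_{n=1}^N\varepsilon_n=\|m_N-\one\|_2^2
\le\tau\big(\min(x_N^2,x_N)\big).
\]
\end{lemma}

\begin{proof}
We have $0\le m_n-\one\le\min(x_n,x_n^{1/2})$. This gives the
inequality. It also shows that $m_n-\one\in L^1\cap L^2$, so every term
of \eqref{square} is in $L^1$. Multiply \eqref{square} by the bounded
operator $m_{n-1}^{-1}$ and take traces:
\[
\tau(m_{n-1}^{-1}dx_n)=2\tau(\delta_n)+\varepsilon_n .
\]
For $n\ge2$ the left side vanishes, because $m_{n-1}^{-1}\in\M_{n-1}$.
For $n=1$ it equals $\tau(x_1)=\tau(x_N)$. Therefore
\[
\sum_{n=1}^N\varepsilon_n=\tau\big(x_N-2(m_N-\one)\big)
=\tau\big((m_N-\one)^2\big).\qedhere
\]
\end{proof}

\section{Main Results: The Positive Case}

Here is the theorem of \cite{R2}, in its semi-finite form and with an
explicit constant.

\begin{theorem}\label{main}
Let $x$ be a martingale bounded in $L^1\cap L^2$. There are sequences
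$y$ and $z$ such that:
\begin{itemize}
\item[(i)] $y$ and $z$ are $L^2$-bounded martingales;
\item[(ii)] $x_n=y_n+z_n$ for all $n\ge1$;
\item[(iii)] $\|S_C(y)\|_2+\|S_R(z)\|_2\le2\|x\|_2$;
\item[(iv)] $\|S_C(y)\|_{1,\infty}+\|S_R(z)\|_{1,\infty}\le520\|x\|_1$.
\end{itemize}
\end{theorem}

In Section~4 we deduce it from a more precise statement about positive
martingales.

\begin{theorem}\label{positive}
Let $x$ be a positive martingale bounded in $L^1\cap L^2$. There is an
$L^2$-bounded martingale $y$ such that:
\begin{itemize}
\item[(a)] $x_n=y_n+y_n^*$ for all $n\ge1$, and
$\|y\|_2^2\le\frac12\|x\|_2^2$;
\item[(b)] for all $N\ge1$ and $\lambda\in2^{\Z}$,
\[
\tau\big(\min(|y_N|^2+S_{C,N}(y)^2,\lambda^2)\big)
\le65\,\tau\big(\min(x_N^2,\lambda x_N)\big);
\]
\item[(c)] $\|S_C(y)\|_{1,\infty}\le130\|x\|_1$.
\end{itemize}
\end{theorem}

\medskip
\noindent\textsc{$\bullet$ Construction of the martingale $y$.}

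Start from $y_0=w_0=0$ and define, for $n\ge1$,
\begin{equation}\label{recursion}
y_n=y_{n-1}+T_{w_{n-1}}(dx_n),\qquad
w_n=\Big(|y_n|^2+\sum_{k=1}^n|dy_k|^2\Big)^{1/2}.
\end{equation}
Thus $y_1=x_1/2$. Suppose that $n\ge2$ and that $y_k,w_k\in L^2(\M_k)$
for $k<n$. The spectral projections of $w_{n-1}$ lie in $\M_{n-1}$, so
$T_{w_{n-1}}$ commutes with $\E_{n-1}$ and $\E_n$ on $L^2$. It follows
that $y_n,w_n\in L^2(\M_n)$ and $\E_{n-1}(dy_n)=0$. Hence $y$ is a
martingale, and (a) follows from \eqref{real}.

\medskip
\noindent\textsc{$\bullet$ Proof of the weak type inequality.}

Everything follows from an estimate for one step of the recursion, with
$\varepsilon_n$ as in \eqref{roots}.

\begin{varprop}\label{step}
For every $n\ge1$, we have
$\Phi(w_n^2)-\Phi(w_{n-1}^2)\le65\,\varepsilon_n$.
\end{varprop}

\begin{proof}
Within this proof, write $y,w,m$ for $y_{n-1},w_{n-1},m_{n-1}$, and put
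\[
a=dy_n,\qquad \delta=\delta_n,\qquad e=\chi_{[0,1]}(w),\qquad
\sigma=\|\delta e\|_2^2 .
\]
Since $|y|^2\le w^2$, we have $\|ye\|_\infty\le1$. Since
$m^2=\one+y+y^*$, this gives $\|me\|_\infty^2=\|em^2e\|_\infty\le3$.
Hence $\|m^{1/2}e\|_\infty^2=\|eme\|_\infty\le\sqrt3$, and so
$\sigma\le\sqrt3\,\varepsilon_n$. As $37\sqrt3<65$, it suffices to bound
the increment of $\Phi$ by $37\sigma$.

\smallskip
\noindent$\diamondsuit$ \emph{Splitting the difference.}
By \eqref{local} and \eqref{square}, we have $ae=g+b$, where
\[
g=T_w(em\delta e+e\delta me),\qquad b=T_w(e\delta^2e)=be .
\]
The operator $em\delta e+e\delta me$ is self-adjoint, with $L^2$-norm at
most $2\sqrt{3\sigma}$. The operator $e\delta^2e$ is positive with trace
$\sigma$, and it lies in $L^2$ because $e\,dx_n\,e$ does. So
\eqref{real} and Lemma~\ref{trunc} give
\begin{equation}\label{gb}
\|g\|_2^2\le6\sigma,\qquad \Phi(|b|^2)\le\tfrac94\sigma .
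\end{equation}
Let $p_k$ be the projections defining $T_w$. Each column
$bp_k=(r_k+\frac12p_k)e\delta^2ep_k$ has $L^1$-norm at most $\sigma$,
and vanishes for $k>0$. From $|y|^2\le w^2$ we get $yp_{-\infty}=0$ and
$\|yp_k\|_\infty\le2^k$. The series $by^*=\sum_k(bp_k)(yp_k)^*$
converges in $L^1$, so
\begin{equation}\label{by}
\|by^*\|_1\le\sum_{k\le0}2^k\sigma=2\sigma .
\end{equation}

\smallskip
\noindent$\diamondsuit$ \emph{Estimating the increment.}
Let $\pi=\chi_{(1,\infty)}(|b|)$. Since $b=be$, we have $\pi\le e$. Put
$f=e-\pi$, so that $\Phi(|b|^2)=\tau(\pi)+\|bf\|_2^2$. By
\eqref{recursion},
\[
w_n^2-w^2=y^*a+a^*y+2|a|^2 ,
\]
and Lemma~\ref{tangent} yields
\begin{equation}\label{increment}
\Phi(w_n^2)-\Phi(w^2)\le\tau(\pi)+2\|af\|_2^2+2\re\tau(y^*af).
\end{equation}
We have $\tau(y^*ae)=0$: for $n=1$ because $y=0$, and for $n\ge2$
because $ey^*\in L^2(\M_{n-1})$ and $\E_{n-1}(a)=0$. Moreover,
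$b\pi=\pi'b$ with $\pi'=\chi_{(1,\infty)}(|b^*|)$. Therefore
\[
\tau(y^*af)=-\tau(y^*a\pi)
=-\tau\big((y\pi)^*g\pi\big)-\tau(\pi'by^*).
\]
Using $\|y\pi\|_2^2\le\tau(\pi)$ and \eqref{by}, we get
\[
2\re\tau(y^*af)\le\tau(\pi)+\|g\pi\|_2^2+4\sigma .
\]
Insert this in \eqref{increment}, and use $af=gf+bf$ and \eqref{gb}:
\begin{align*}
\Phi(w_n^2)-\Phi(w^2)
&\le2\tau(\pi)+4\|bf\|_2^2+4\|gf\|_2^2+\|g\pi\|_2^2+4\sigma\\
&\le4\Phi(|b|^2)+4\|g\|_2^2+4\sigma\\
&\le(9+24+4)\sigma=37\sigma.\qedhere
\end{align*}
\end{proof}

Summing Proposition~\ref{step} over $n\le N$ and applying
Lemma~\ref{energy}, we obtain (b) for $\lambda=1$. For
$\lambda\in2^{\Z}$ we have $T_{w/\lambda}=T_w$, so the recursion applied
to $x/\lambda$ produces $y/\lambda$. This gives (b) in general.

By (b) and the monotonicity of $\Phi$, we have
$\Phi(\lambda^{-2}S_{C,N}(y)^2)\le65\lambda^{-1}\|x\|_1$. Let
$N\to\infty$, using the continuity of $\Phi$ in $L^1$. Given $t>0$,
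choose $\lambda\in2^{\Z}$ with $\lambda\le t<2\lambda$. Then
\[
t\,\tau\big(\chi_{(t,\infty)}(S_C(y))\big)
\le2\lambda\,\Phi\big(\lambda^{-2}S_C(y)^2\big)\le130\|x\|_1 .
\]
This is (c), and Theorem~\ref{positive} is proved.\qed

\section{Generalization to arbitrary martingales}

We use the standard realization of an operator as a corner of a positive
matrix. It gives exactly the constant $2$ in (iii).

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x_\infty$ be the limit of $(x_n)$ in $L^2$. Then
$x_n=\E_n(x_\infty)$, and Fatou's lemma gives
$\|x_\infty\|_p\le\|x\|_p$ for $1\le p\le2$. Equip $M_2(\M)$ with the
trace $\operatorname{Tr}\otimes\tau$ and the filtration $(M_2(\M_n))$.
With the polar decomposition $x_\infty=u|x_\infty|$, put
\[
c=\begin{pmatrix}u|x_\infty|^{1/2}&0\\ |x_\infty|^{1/2}&0\end{pmatrix},
\qquad
X_\infty=cc^*=
\begin{pmatrix}|x_\infty^*|&x_\infty\\ x_\infty^*&|x_\infty|\end{pmatrix}.
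\]
Since $c^*c=\operatorname{diag}(2|x_\infty|,0)$, the positive martingale
$X_n=(\mathrm{id}\otimes\E_n)(X_\infty)$ satisfies
\begin{equation}\label{dilation}
\|X\|_p\le2\|x\|_p,\qquad1\le p\le2 .
\end{equation}
Let $Y$ be the martingale that Theorem~\ref{positive} associates with
$X$. In terms of its matrix entries, define
\[
y_n=(Y_n)_{12},\qquad z_n=\big((Y_n)_{21}\big)^* .
\]
These are $L^2$-bounded martingales, and the $(1,2)$ entry of
$X_n=Y_n+Y_n^*$ reads $x_n=y_n+z_n$. This proves (i) and (ii). Next,
\[
\big(\|y\|_2+\|z\|_2\big)^2\le2\big(\|y\|_2^2+\|z\|_2^2\big)
\le2\|Y\|_2^2\le\|X\|_2^2\le4\|x\|_2^2 ,
\]
which is (iii). Finally, matrix multiplication shows that
\begin{equation}\label{corners}
S_C(y)^2\le\big(S_C(Y)^2\big)_{22},\qquad
S_R(z)^2\le\big(S_C(Y)^2\big)_{11}.
\end{equation}
Hence the distribution functions of $S_C(y)$ and $S_R(z)$ are dominated
by that of $S_C(Y)$. Each of the two terms in (iv) is therefore at most
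$130\|X\|_1\le260\|x\|_1$.
\end{proof}

\begin{remark}
When $\tau$ is infinite, our construction, like that of \cite{R2},
places $y_n$ and $z_n$ in $L^2$. They can be made integrable as well, at
the cost of a larger constant in (iv). It suffices to do this in the
positive case. Write $T=T_{w_{n-1}}$, and choose a finite sum $q_n$ of
the projections defining $T$ such that $\rho_n=dx_n-q_ndx_nq_n$
satisfies $\|\rho_n\|_1\le2^{-n}\|x\|_1$. Then
\[
dy_n'=T(q_ndx_nq_n)+\tfrac12\rho_n
=dy_n-T\rho_n^++T\rho_n^-+\tfrac12\rho_n
\]
is a martingale difference in $L^1\cap L^2$, and comparing blocks shows
that $y'$ satisfies (a). The functional $\Phi$ is subadditive, as one
sees by applying \eqref{upper} to $A+B$ with
$f=\chi_{[0,1]}(A)\wedge\chi_{[0,1]}(B)$. So (b) and Lemma~\ref{trunc}
give
\[
\Phi\big((2\lambda)^{-2}S_{C,N}(y')^2\big)
\le\big(65+\tfrac94+\tfrac12\big)\lambda^{-1}\|x\|_1,
\qquad\lambda\in2^{\Z}.
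\]
Thus $y'$ satisfies (c) with $272$ in place of $130$.
\end{remark}

\section{Application: the order of the constant in the
non-commutative Burkholder--Gundy inequality}

For $1<p<2$, the Hardy norm $\|x\|_{\mathcal H^p}$ is the infimum of
$\|S_C(y)\|_p+\|S_R(z)\|_p$ over all decompositions $x=y+z$ into
martingales. Let $\alpha_p$ be the best constant in the inequality
$\|x\|_{\mathcal H^p}\le\alpha_p\|x\|_p$ of Pisier and Xu \cite{PX}. In
\cite[Section~5]{R2}, real interpolation is used to show that
$\alpha_p=O((p-1)^{-1})$, an order that is optimal already for scalar
martingales. Theorem~\ref{positive}(b) gives this upper bound by summing
geometric series, with one decomposition for all $p$.

\begin{corollary}
The martingales $y$ and $z$ constructed in the proof of
Theorem~\ref{main} satisfy
\[
\|S_C(y)\|_p+\|S_R(z)\|_p\le\frac{1040}{p-1}\,\|x\|_p,\qquad1<p<2 .
\]
Consequently, $\alpha_p\le1040\,(p-1)^{-1}$.
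\end{corollary}

\begin{proof}
Put $c_p=(1-2^{p-2})^{-1}\ge2$. For $t>0$, with $\lambda$ running
through $2^{\Z}$,
\[
\tfrac12c_pt^p\le\sum_{\lambda\ge t}\lambda^{p-2}t^2\le c_pt^p,
\qquad
\sum_{\lambda<t}\lambda^{p-1}t\le\frac{t^p}{1-2^{1-p}}
\le\frac{2t^p}{p-1}.
\]
Apply Theorem~\ref{positive}(b) to $X$ and $Y$, and drop the term
$|Y_N|^2$. Multiplying by $\lambda^{p-2}$ and summing over $\lambda$, we
find
\[
\tfrac12c_p\|S_{C,N}(Y)\|_p^p
\le65\Big(c_p+\frac2{p-1}\Big)\|X_N\|_p^p .
\]
By Fatou's lemma, $\|S_C(Y)\|_p^p\le260(p-1)^{-1}\|X\|_p^p$. Hence
$\|S_C(Y)\|_p\le260(p-1)^{-1}\|X\|_p$, and the first assertion follows
from \eqref{dilation} and \eqref{corners}. The second follows because
$L^1\cap L^2$ is dense in $L^p$.
\end{proof}

\end{document}
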